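\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\Gg}{{\mathbb G}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Tr}{{\mathcal T}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\norma}[1]{\left\|#1\right\|}
\newcommand{\nm}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\begin{document}

\title{Persistence of waves and of low frequency packets in
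Klein--Gordon lattices in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Fermi--Pasta--Ulam phenomenon occurs in Klein--Gordon
lattices at an energy per particle which is independent of the number
of particles, in any dimension and with either periodic or Dirichlet
boundary conditions. A long wave of finite amplitude, carrying thermal
noise of dimensionless temperature $\theta$, keeps its energy in the
low modes for a time $e^{c/\theta}$, provided the oscillators are
hardening and the coupling $a$ is at most $\theta^2$. In dimension
$d\geq2$ it also keeps its phase: an arbitrarily large lattice
oscillates coherently for exponentially long times. At fixed weak
coupling and small specific energy $\eps$, we obtain packets whose
spectrum is frozen for a time $\eps^{-c/a}$. In both results the
initial data are drawn from ensembles far from equilibrium, which are
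built from a normal form.
\end{abstract}

\section{Introduction.}

Energy given to the long waves of a nonlinear lattice may stay there
for a very long time \cite{FPU}. Whether this matters for statistical
mechanics depends on its survival in the thermodynamic limit, where
the size $N$ of the lattice diverges at fixed energy per particle. For
the Klein--Gordon chain, Bambusi, Carati and Penati \cite{BCP} proved
that a long wave of amplitude $1/N$ follows the nonlinear
Schr\"odinger equation (NLS) up to times of order $N^2$, under both
periodic and Dirichlet boundary conditions. They pointed out that
their normal form is uniform in $N$, while their control of the
dynamics needs an amplitude which vanishes as $N\to\infty$. In this
paper we control long waves in the same model with no relation between
the amplitude and $N$.

Our first result concerns a wave of finite amplitude. Let
$\Gamma(\omega t)$ be a periodic motion of one oscillator, whose
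frequency increases with the energy. We add to the wave
$\Gamma(\xi\cdot x)$ a thermal noise of small temperature $\theta$,
and assume that the coupling satisfies $a\leq\theta^2$. In dimension
$d\geq3$ we show that, with probability tending to one as
$N\to\infty$, the solution is
\begin{equation}\label{rap}
z_x(t)=\Gamma(\xi\cdot x+\omega t)+\sqrt\theta\,z_{1,x}(t)\ ,\qquad
|t|\leq e^{c/\theta}\ ,
\end{equation}
with $z_1$ bounded in mean square. For $d=2$ this holds with a
correction logarithmic in time. For $d=1$ we do not control the phase,
but the energy still stays in the low modes. By scaling, the result
also applies to any fixed coupling at large specific energy $\eps$,
with times $\exp(c\eps^{1/4})$.

The second result concerns the regime of \cite{BCP}: fixed coupling and
small specific energy $\eps$. We construct states with a
Rayleigh--Jeans spectrum which are stationary up to times
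$\eps^{-c/a}$, uniformly in $N$. For the chain they are packets of low
modes, and their width can be taken, up to logarithms, as small as the
NLS scale $\sqrt\eps$.

The difficulty is that a normal form holds only where the oscillators
are close to the reference motion. A large lattice has enough energy
to create ``hot'' sites where this fails. At equilibrium such sites are
rare at all times because the Gibbs measure is invariant, but away from
equilibrium this argument is not available. We modify the normal form
at the hot sites so that it acquires an almost invariant measure which
is log-concave. A transport inequality then shows that hot sites stay
rare in the modified system. Since their influence travels at finite
speed, the true solution follows the modified one on most of the
lattice.

The results have some limits. They concern typical data of the
ensembles we construct, and not every long wavelength datum. They use
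the on site potential, so they do not cover the acoustic FPU
chain. They bound the lifetime only from below.

\vskip10pt

The metastability scenario goes back to \cite{F82}, and exponentially
long times in the thermodynamic limit were suggested, on numerical
grounds, in \cite{BGP}. The survey \cite{BCM} records that no rigorous
result explaining the FPU simulations persists in this limit. Packets
have been controlled at vanishing total energy \cite{BP06,BM} and
recently at small total energy \cite{BP26}. The Nekhoroshev type
theorems of \cite{BFG,BG} also need finite energy. In the thermodynamic
limit, adiabatic invariants of the Klein--Gordon chain were constructed
in \cite{CM,GPP}. They control fluctuations in the Gibbs state, where
equipartition already holds.

The closest work is that of Huveneers and Lukkarinen \cite{HL}. They
construct a dressed phonon number and predict a relaxation time
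$\eps^{-C/a}$, \emph{assuming} that the state remains near a
generalized Gibbs ensemble. They also raise the possibility of a long
lived condensate in dimension three. Formula \eqref{rap} provides such
a condensate at weak coupling. It is a classical version of the
prethermal continuous time crystal proposed for quantum spins in
\cite{EBN} on the basis of \cite{ADHH}; for periodically driven
classical spins see \cite{PNK,YMY}. Among the tools we borrow are the
averaging scheme of \cite{Nei}, the use of convexity near a periodic
orbit \cite{Loc}, the solution of the homological equation by Neumann
series in \cite{BCP}, the relative entropy method \cite{Yau}, and
propagation estimates in the spirit of \cite{MPPT}.

\vskip10pt

Section \ref{S.2} contains the model and the statements. The normal
forms are built in sect.~\ref{S.3}. In sect.~\ref{S.4} we define the
ensembles and follow their evolution, and in sect.~\ref{S.5} we deduce
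the two theorems. Two auxiliary lemmas are placed in the appendix.

\section{Main result}\label{S.2}

\subsection{The model.}

Let $\Lambda=\{1,\dots,N\}^d$, with $N\geq3$, and let $n=N^d$. A phase
point is $z=(z_x)_{x\in\Lambda}$, where $z_x=(p_x,q_x)$. The Hamiltonian
is
\begin{equation}\label{Ham}
H=\sum_x\Big(\frac{p_x^2}2+V(q_x)\Big)+\frac a2\langle q,-\Delta q\rangle\ ,
\qquad V(q)=\frac{q^2}2+\alpha\frac{q^3}3+\beta\frac{q^4}4\ ,
\end{equation}
with $a,\beta>0$ and $\alpha\in\R$. Here $\Delta$ is the discrete
Laplacian with periodic boundary conditions (PBC), or with Dirichlet
ones (DBC), namely $q=0$ outside $\Lambda$. Accordingly $\Lambda$ is a
torus or a box, with graph distance $|x-x'|$. A bond is a pair
$b=(x,x+e_i)$ of sites of $\Lambda$, and $\nabla_bv=v_{x+e_i}-v_x$.

We diagonalize $-\Delta$ in the usual orthonormal basis of products of
sines and cosines, whose entries have square at most $2^d/n$. If
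$\lambda_k$ are the eigenvalues, the frequencies and the energies of the
normal modes are
\[
\omega_k=\sqrt{1+a\lambda_k}\ ,\qquad
E_k=\tfrac12\big(\hat p_k^2+\omega_k^2\hat q_k^2\big)\ .
\]
We write $|v|_\infty$ and $|v|_2$ for the $\ell^\infty$ and $\ell^2$
norms, and $\norma v^2=|v|_2^2/n$ for the mean square. The positive
constants $c,C$ never depend on $N$.

The initial datum will be random, with law $\Pp$, and $z(t)$ will
denote the solution of \eqref{Ham}.

\begin{definition}\label{def}
Given a time $T\geq1$, put $\delta:=T^{-16d-48}$. An event is
\emph{admissible} if its probability is at least $e^{-\delta n}$. For
a random variable $Y\geq0$ we write $Y\preceq B$ if the expectation of
$Y$, conditioned on any admissible event, is at most $B$.
\end{definition}

Conditioning on the whole space and on $\{Y>B\}$, we see that
$Y\preceq B$ implies
\[
\Ee Y\leq B\ ,\qquad \Pp(Y>B)\leq e^{-\delta n}\ .
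\]
In the thermodynamic limit $Y\leq B$ thus holds with probability
tending to one.

\subsection{Persistence of waves.}

Fix a nonconstant periodic orbit of the oscillator $p^2/2+V(q)$, of
energy $\eps$. Near it there are analytic action angle variables
$(I,\varphi)$, in which the energy is $h(I)$ and the orbit is
$I=I_*$. We denote by $\Gamma(\varphi)\in\R^2$ the point of the orbit
with angle $\varphi$, and by $\omega=h'(I_*)>0$ the frequency. We assume
that the orbit is \emph{hardening}:
\[
h'':=h''(I_*)>0\ .
\]
This holds for all orbits of large energy. It holds for the small ones
if $\beta>\frac{10}9\alpha^2$, which is the case where the NLS of
\cite{BCP} is defocusing.

\begin{theorem}\label{t.wave}
There are $c,C>0$, depending only on $d$, $V$ and $\Gamma$, with the
following property. Let
\[
\sqrt a\leq\theta\leq c\ ,\qquad \theta^{-1}\leq T\leq e^{c/\theta}\ .
\]
Let $\xi\in\frac{2\pi}N\Z^d$ with $|\xi|\leq c$ in the case of PBC,
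and $\xi=0$ in the case of DBC. Then there is a probability measure
$\Pp$ such that:
\begin{itemize}
\item[1)] $|H/n-\eps|\leq C\sqrt a$ almost surely, and $\Pp$ has a
density bounded by $\big(C/(\theta\sqrt a)\big)^n$.
\item[2)] For all $d$ and $N$,
\begin{equation}\label{local}
\sup_{|t|\leq T}\frac1n\sum_{(x,x+e_i)}\min_\varphi
\Big(|z_x(t)-\Gamma(\varphi)|^2+|z_{x+e_i}(t)-\Gamma(\varphi+\xi_i)|^2\Big)
\preceq C\theta\ .
\end{equation}
\item[3)] If $d\geq2$ and $n\geq1/\delta$, then
\begin{equation}\label{global}
\sup_{|t|\leq T}\frac1n\sum_x\big|z_x(t)-\Gamma(\xi\cdot x+\omega t)\big|^2
\preceq\begin{cases}C\theta\ ,&d\geq3\ ,\\ C\theta\log T\ ,&d=2\ .\end{cases}
\end{equation}
\end{itemize}
\end{theorem}

Item 1) says that the noise is really there. Any set of probability at
least $1/2$ has volume at least $\frac12(\theta\sqrt a/C)^n$. For
$\theta=\sqrt a$ this is an area of order $a$ for each oscillator,
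while the time is $e^{c/\sqrt a}$.

Item 2) is the FPU phenomenon. If $Y$ is the left hand side of
\eqref{local}, the triangle inequality gives, for $|t|\leq T$,
\[
\frac1n\sum_k\lambda_kE_k(t)\leq C\Big(Y+|\xi|^2+\frac1N\Big)\ ,\qquad
\frac1n\sum_kE_k(t)\geq c-CY\ .
\]
Hence the energy stays in the modes with wave number of order
$\sqrt\theta+|\xi|+N^{-1/2}$.

Item 3) describes the solution itself. For $d=2$ the error is small up
to $T=e^{c'/\theta}$ with $c'$ small. Take $d\geq3$ and $\xi=0$. The
macroscopic variable $\frac1n\sum_xz_x(t)$ then follows
$\Gamma(\omega t)$ within $C\sqrt\theta$. With PBC a single mode
carries all but a fraction $C\theta$ of the harmonic energy. With DBC
we must expand a constant on the sine basis. As $N\to\infty$, the mode
with odd indices $k_1,\dots,k_d$ carries the fraction
$\prod_i8/(\pi k_i)^2$, up to a total error $C\sqrt\theta$. As in
\cite{BCP}, the walls produce a power law in the spectrum.

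\begin{remark}\label{r.high}
The proof uses only that $V$ is a quartic polynomial with positive
leading coefficient, and its constants are locally uniform in $V$ and
$\Gamma$. Rescale $q,p,t$ by $\eps^{1/4},\eps^{1/2},\eps^{-1/4}$. The
coupling becomes $a/\sqrt\eps$. As $\eps\to\infty$ the potential tends
to $\beta q^4/4$, for which $h$ is proportional to $I^{4/3}$. Thus for
\emph{every} fixed $a$ and large $\eps$ the theorem applies to the
rescaled system with $\theta=\sqrt a\,\eps^{-1/4}$, and it gives times
$\exp(c\eps^{1/4})$.
\end{remark}

\subsection{Persistence of packets at low energy.}

We now fix $a$ and take $\eps$ small. No hardening assumption is
made. For $0<\kappa\leq1$ consider the Rayleigh--Jeans spectrum
\begin{equation}\label{RJ}
\mathcal E_k:=\frac{\vartheta\,\omega_k}{\omega_k-1+a\kappa^2}\ ,\qquad
\text{with $\vartheta$ such that}\quad\frac1n\sum_k\mathcal E_k=\eps\ .
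\end{equation}
Let $\Gg$ be the Gaussian measure with density proportional to
$\exp(-\sum_kE_k/\mathcal E_k)$. Its modes are independent, with random
phases and mean energies $\mathcal E_k$. For $d=1$ and $N\geq1/\kappa$
it is a packet of width $\kappa$: the modes with
$\lambda_k\geq L^2\kappa^2$ carry a fraction at most $C/L$ of the energy.

We compare measures by the Wasserstein distance per site. Thus
${\bf d}(\Pp,\Pp')^2$ is the infimum of $\Ee\norma{z-z'}^2$ over all
couplings of $z\sim\Pp$ and $z'\sim\Pp'$. The entropy of a measure
with density $f$ is $S=-\int f\log f$.

\begin{theorem}\label{t.packet}
There is $c>0$, depending only on $d$, such that for each $0<a\leq c$
there are $\eps_*,C>0$, depending only on $d,V,a$, with the following
property. Let
\[
0<\eps\leq\eps_*\ ,\qquad\sqrt\eps\,|\log\eps|^2\leq\kappa\leq1\ ,\qquad
T=\eps^{-c/a}\ .
\]
For every $N$, and for both PBC and DBC, there is a probability measure
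$\Pp$ such that:
\begin{itemize}
\item[1)] ${\bf d}(\Pp,\Gg)\leq C\sqrt\eps\,|\log\eps|^{-2}$ and
$|S(\Pp)-S(\Gg)|\leq Cn|\log\eps|^{-2}$.
\item[2)] If $\Pp_t$ is the law of $z(t)$, possibly conditioned on an
admissible event, then ${\bf d}(\Pp_t,\Pp)\leq C/T$ for $|t|\leq T$.
\end{itemize}
\end{theorem}

Since $\frac1n\sum_k|E_k(z)-E_k(z')|\leq C\norma{z-z'}(\norma z+\norma{z'})$,
it follows that the whole spectrum is frozen:
\[
\frac1n\sum_k\big|\Ee E_k(t)-\mathcal E_k\big|\leq\frac{C\eps}{|\log\eps|^2}\ ,
\qquad|t|\leq\eps^{-c/a}\ .
\]
There is also a statement for single orbits. Let $f^2$ be the sum of
$E_k/n$ over any set of modes. Then $f$ is Lipschitz for $\norma\cdot$,
so item 2) gives $|f(z(t))-\Ee f(z(0))|\leq C/T$ with probability at
least $1-2e^{-\delta n}$, for each $|t|\leq T$.

For small $a$ the time $T$ is far beyond the kinetic scale
$\eps^{-2}$. Resonances which change the phonon number appear at an order
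proportional to $1/a$, so the form of the exponent is expected to be
optimal \cite{HL}. We do not prove this.

\section{The normal form construction.}\label{S.3}

\subsection{Preliminaries and main claim.}

We treat the two theorems together, and refer to them as case W (waves)
and case P (packets). In case P the constants may depend on $a$, unless
otherwise stated. In both cases we use rescaled variables
$\zeta\in(\R^2)^\Lambda$. We denote by $X_f$ the Hamiltonian vector
field of $f$ and by $\Phi_f^t$ its flow, and we put $\{f,g\}=df\,X_g$.

\smallskip\noindent\emph{Case W.} Put $\eta=\sqrt a$,
$I_x=I_*+\eta y_x$ and $\zeta_x=(y_x,\varphi_x)$. We measure the angle
from a turning point, so that $q=Q(I,\varphi)$ is even in
$\varphi$. The Hamiltonian of the variables $\zeta$ is
$\Hc=(H-n\eps)/\eta=\omega\Nc+\eta P$, where
\[
\Nc=\sum_xy_x\ ,\qquad
P=\sum_x\frac{h(I_*+\eta y_x)-\eps-\omega\eta y_x}{\eta^2}
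+\frac12\langle q,-\Delta q\rangle\ .
\]
We set $D=[-2,2]\times\R$ and
\[
w(\psi):=\frac1{4\pi}\int_0^{2\pi}
\big(Q(I_*,\varphi+\psi)-Q(I_*,\varphi)\big)^2d\varphi\ ,\qquad
\text{so that}\quad w''(0)>0\ .
\]

\smallskip\noindent\emph{Case P.} Put $\Omega=(1-a\Delta)^{1/2}$. For a
small $\rho>0$ let $z=\rho\mathcal L\zeta$, where
$\mathcal L={\rm diag}(\Omega^{1/2},\Omega^{-1/2})$. The Hamiltonian is
$\Hc=H/\rho^2=H_0+\rho H_1+\rho^2H_2$, with $H_1$ cubic, $H_2$ quartic, and
\[
H_0=\Nc+H_{01}\ ,\qquad\Nc=\tfrac12|\zeta|_2^2\ ,\qquad
H_{01}=\tfrac12\langle\zeta,(\Omega-1)\zeta\rangle\ .
\]
We set $D=\{0\}\subset\R^2$.

\smallskip
In both cases $\Psi^t$ denotes the flow of $\Nc$. It shifts all the
angles by $t$, or it rotates all the $\zeta_x$ by $t$. A function is
\emph{in normal form} if it is invariant under $\Psi^t$.

For a matrix $M$ made of $2\times2$ blocks $M_{xx'}$ we put
\[
\nm M:=\max_x\sum_{x'}e^{|x-x'|}|M_{xx'}|\ ,
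\]
where $|M_{xx'}|$ is the operator norm. This norm is submultiplicative
and dominates the operator norm on $\ell^\infty$. Since
$|M_{xx'}|\leq\nm Me^{-|x-x'|}$, Schur's test gives, for every
1-Lipschitz function $m$ on $\Lambda$,
\begin{equation}\label{schur}
\sum_xe^{m(x)}|(Mv)_x|^2\leq C\nm M^2\sum_xe^{m(x)}|v_x|^2\ .
\end{equation}
For $0<\sigma\leq4$ let $D_\sigma$ be the set of
$\zeta\in(\C^2)^\Lambda$ with $\dist(\zeta_x,D)<\sigma$ for all $x$. We
consider functions analytic on $D_\sigma$, real on real points and, in
case W, $2\pi$-periodic in each angle. For such a function we put
\[
\nm f_\sigma:=\sup_{D_\sigma}\big(|X_f|_\infty+\nm{dX_f}\big)\ .
\]

\begin{theorem}\label{t.nf}
In each case there is an injective canonical map $\Tr$ such that, up to
a constant, $K:=\Hc\circ\Tr$ is as follows, with $Z$ in normal form.
\begin{itemize}
\item[W)] There are $\sigma,c_0>0$ such that, for small $\eta$, on
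$D_\sigma$
\begin{gather*}
K=\omega\Nc+\eta\Big(\frac{h''}2\sum_xy_x^2+\sum_bw(\nabla_b\varphi)+Z\Big)+R\ ,\\
\nm Z_\sigma\leq C\eta\ ,\qquad\nm R_\sigma\leq Ce^{-c_0/\eta}\ ,\qquad
|\Tr-{\rm id}|_\infty+\nm{d\Tr-1}\leq C\eta\ .
\end{gather*}
The map $\Tr-{\rm id}$ is periodic in each angle. The function $Z$ is
even in $\varphi$, and for PBC it is translation invariant.
\item[P)] There is $c_0>0$, depending only on $d$, such that for
$a\leq c_0$ and small $\rho$, on $D_3$
\begin{gather*}
K=H_0+Z+R\ ,\\
\nm Z_3\leq C\rho^2\ ,\qquad\nm R_3\leq C\rho^{c_0/a}\ ,\qquad
|\Tr-{\rm id}|_\infty+\nm{d\Tr-1}\leq C\rho\ .
\end{gather*}
The function $Z$ is a polynomial with no terms of degree less than four.
\end{itemize}
\end{theorem}

The remainder of the section is devoted to the proof.

\subsection{Estimates on Lie transforms.}

Define
\[
\overline f=\frac1{2\pi}\int_0^{2\pi}f\circ\Psi^t\,dt\ ,\qquad
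\Ic f=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,f\circ\Psi^t\,dt\ .
\]
The norms are invariant under $\Psi^t$, so both operators are bounded.
Moreover $\overline f$ is in normal form, $\overline{\Ic f}=0$, and an
integration by parts gives $\{\Ic f,\Nc\}=f-\overline f$.

\begin{lemma}\label{l.lie}
Let $0<\tau<\sigma$. With absolute constants,
\[
\nm{\{f,g\}}_{\sigma-\tau}\leq\frac C\tau\nm f_\sigma\nm g_\sigma\ .
\]
If $\nm\chi_\sigma\leq c\tau$ and $|t|\leq1$, then $\Phi=\Phi^t_\chi$
maps $D_{\sigma-\tau}$ into $D_\sigma$, and
\[
|\Phi-{\rm id}|_\infty+\nm{d\Phi-1}\leq C\nm\chi_\sigma\ ,\qquad
\nm{f\circ\Phi}_{\sigma-\tau}\leq C\nm f_\sigma\ .
\]
\end{lemma}

\proof Up to a sign, $X_{\{f,g\}}=dX_fX_g-dX_gX_f$. The differential of
$dX_fX_g$ is $dX_f\,dX_g$ plus the derivative of the matrix $dX_f$ in
the direction $X_g$. By the Cauchy estimate the latter has norm at most
$\tau^{-1}\nm f_\sigma|X_g|_\infty$. This proves the first claim.

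The map $\Phi$ is defined on $D_{\sigma-\tau/2}$ and moves points by at
most $\nm\chi_\sigma$. By the variational equation, $M=d\Phi$ satisfies
$\nm{M^{\pm1}-1}\leq C\nm\chi_\sigma$. The field $Y=X_{f\circ\Phi}$
solves $MY=X_f\circ\Phi$. Differentiating, and using the symmetry of
$d^2\Phi$, we get
\[
M\,dY=(dX_f\circ\Phi)M-\partial_YM\ .
\]
On $D_{\sigma-\tau}$ the Cauchy estimate gives
$\nm{\partial_YM}\leq C\tau^{-1}\nm\chi_\sigma|Y|_\infty\leq C|Y|_\infty$,
and the last claim follows. \qed

\subsection{Normal form near the periodic orbit.}

Let $P_0$ be the limit of $P$ as $\eta\to0$. Both are sums of analytic
terms involving one site or one bond. Hence, for some
$\sigma_0\in(0,1]$, we have $\nm P_{\sigma_0}\leq C$ and
$\nm{P-P_0}_{\sigma_0}\leq C\eta$. With DBC the walls contribute terms
$Q(I_*,\varphi_x)^2$, whose average is constant. So, for both boundary
conditions,
\[
\overline{P_0}=\frac{h''}2\sum_xy_x^2+\sum_bw(\nabla_b\varphi)+{\rm const}\ .
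\]

Consider a Hamiltonian $\omega\Nc+Z'+R$ on $D_\sigma$, with $Z'$ in
normal form and $\nm{Z'}_\sigma+\nm R_\sigma\leq(\nm P_{\sigma_0}+1)\eta$.
Put $\chi=\Ic R/\omega$. Since $\omega\{\Nc,\chi\}=\overline R-R$,
Taylor's formula shows that $\Phi^1_\chi$ transforms the Hamiltonian into
\[
\omega\Nc+(Z'+\overline R)+R^+\ ,\qquad
R^+=\int_0^1\{Z'+(1-t)\overline R+tR,\chi\}\circ\Phi^t_\chi\,dt\ .
\]
If $\nm R_\sigma\leq c\tau$, Lemma \ref{l.lie} gives
$\nm{R^+}_{\sigma-2\tau}\leq C_1\eta\tau^{-1}\nm R_\sigma$.

We start from $Z'=0$ and $R=\eta P$, with $\tau=\sigma_0/8$. This
produces the term $\eta\overline P$ and a remainder of norm at most
$C\eta^2$. We then make $\lfloor\sigma_0/(8\tau)\rfloor$ further steps
with $\tau=2C_1\eta$. Each of them halves the bound on the remainder.
These remainders have total norm at most $C\eta^2$, so for small $\eta$
the assumptions hold at every step. Their averages, together with
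$\eta\overline{P-P_0}$, make up $\eta Z$. We end on $D_{\sigma_0/2}$ with
a remainder of norm at most $Ce^{-c_0/\eta}$. The norms of the generating
functions add up to at most $C\eta$, which gives the estimate on $\Tr$.

All the operations commute with the translations of the torus. If $R$
is even in $\varphi$ then $\chi$ is odd, so $\Phi^t_\chi$ commutes with
$\varphi\mapsto-\varphi$. Evenness is thus preserved too. This proves
case W.

\subsection{Normal form near the origin.}

For small $a$ the power series of $\Omega$ and of $\Omega^{\pm1/2}$
converge in the norm $\nm\cdot$. Hence $\nm{H_1}_4+\nm{H_2}_4\leq C$ and
$\nm{H_{01}}_4\leq C_da$, where $C_d$ denotes constants depending only
on $d$.

If $f$ is homogeneous of degree $j\geq3$, then
$\nm f_{1+1/j}\leq e\nm f_1$. By Lemma \ref{l.lie} with $\tau=1/j$, the
operator $Lf=\{f,H_{01}\}$ satisfies $\nm{Lf}_1\leq C_dja\nm f_1$. Put
$r=\lceil c_0/a\rceil+2\leq4c_0/a$. If $c_0$ is small and $j\leq r$, the
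series
\[
\chi=\sum_{l\geq0}(-\Ic L)^l\,\Ic f
\]
converges and $\nm\chi_4\leq C\nm f_1$. We have $\chi=\Ic(f-L\chi)$ and
$\overline{L\chi}=L\overline\chi=0$, because $H_{01}$ is in normal
form. Therefore $\{\chi,H_0\}=f-\overline f$.

Take first a fixed small value $\rho=\rho_0$. For $j=3,\dots,r$ in turn,
let $f$ be the Taylor term of degree $j$ of the current Hamiltonian, and
apply $\Phi^1_\chi$, using Lemma \ref{l.lie} with $\tau=1/r$. This
replaces $f$ by $\overline f$ and leaves the lower degrees unchanged.
A Taylor term has norm at most that of the function, and
\[
H_0\circ\Phi^1_\chi-H_0=\int_0^1(\overline f-f)\circ\Phi^t_\chi\,dt\ .
\]
So at each of these finitely many steps the nonquadratic part has norm
at most $C\rho_0$, and the lemma applies if $\rho_0$ is small.

We obtain $K=H_0+Z+R$ on $D_3$. The function $R$ vanishes to order
$r+1$ at the origin. The function $Z$ vanishes to order four, because
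cubic terms have zero average, and $\Tr-{\rm id}$ vanishes to order two.
For $\rho=\lambda\rho_0$ with $\lambda\leq1$ we take
$\lambda^{-1}\Tr(\lambda\zeta)$ and $\lambda^{-2}K(\lambda\zeta)$. By the
Schwarz lemma the bounds on $R$, $Z$ and $\Tr-{\rm id}$ gain the factors
$\lambda^{r-1}$, $\lambda^2$ and $\lambda$. This completes the proof of
Theorem \ref{t.nf}. \qed

\section{The ensembles and their evolution.}\label{S.4}

Throughout the section we put $s:=\delta^{1/4}=T^{-4d-12}$. We denote by
$\Sc$ the map $\Tr$ followed by the return to the variables $z$. On the
real points of its domain,
\begin{equation}\label{S}
d\Sc\,X_K=X_H\circ\Sc\ ,\qquad|\Sc|_\infty+\nm{d\Sc}\leq C\ .
\end{equation}

\subsection{An auxiliary system.}

Fix a smooth odd function $\varpi:\R\to(-2,2)$ with bounded derivatives,
such that $\varpi(y)=y$ for $|y|\leq1$ and
$ce^{-C|y|}\leq\varpi'(y)\leq1$. We use it to define a map $\Pi$ from
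$(\R^2)^\Lambda$ into the domain of the normal form. We also define two
functions $F$ and $G$, a Euclidean norm $|\cdot|_*$, and linear maps
$\ell_j$ which detect the hot sites.

\smallskip\noindent\emph{Case W.} From now on we write
$\varphi_x=\xi\cdot x+\phi_x$ and use $\zeta=(y,\phi)$ as coordinates,
with $\phi\in\R^\Lambda$. Fix $\xi_0>0$ such that $w''\geq w''(0)/2$ on
$[-3\xi_0,3\xi_0]$, and assume $|\xi|\leq\xi_0$. For a bond $b$ in the
direction $e_i$, let $w_b$ be a smooth function on $\R$, depending only
on $i$, such that
\[
w_b(\psi)=w(\xi_i+\psi)\quad\text{for }|\psi|\leq\xi_0\ ,\qquad
c\leq w_b''\leq C\ .
\]
Put $(\Pi\zeta)_x=(\varpi(y_x),\phi_x)$ and
\begin{gather*}
F=\frac{h''}2|y|_2^2+\sum_bw_b(\nabla_b\phi)+Z\circ\Pi\ ,\qquad
G=F+\frac\delta2|\phi|_2^2\ ,\\
|\zeta|_*^2=|y|_2^2+|\nabla\phi|_2^2+\delta|\phi|_2^2\ ,\qquad
\ell_x=y_x\ ,\quad\ell_b=\nabla_b\phi/\xi_0\ .
\end{gather*}
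The index $j$ runs over sites and bonds. The very weak term added in $G$
selects the initial phase.

\smallskip\noindent\emph{Case P.} Put $\rho=\sqrt\eps\,|\log\eps|$,
$\theta=\vartheta/\rho^2$, $\omega=1-a\kappa^2$ and $\eta=1$. Let
$(\Pi\zeta)_x=\varpi(|\zeta_x|)\zeta_x/|\zeta_x|$, and
\[
|\zeta|_*^2=\langle\zeta,(\Omega-\omega)\zeta\rangle\ ,\qquad
G=F=\tfrac12|\zeta|_*^2+Z\circ\Pi\ ,\qquad\ell_x=\zeta_x\ .
\]
The index $j$ runs over sites only.

\smallskip
In both cases $F$ and $|\ell_j|$ are invariant under $\Psi^t$. The
auxiliary Hamiltonian and the ensemble are
\begin{equation}\label{aux}
\widetilde K:=\omega\Nc+\eta F+R\circ\Pi\ ,\qquad
d\mu:=\mathcal Z^{-1}e^{-G/\theta}d\zeta\ .
\end{equation}
\emph{The measure $\Pp$ of the two theorems is the image of $\mu$ under
$\Sc\circ\Pi$.}

A site $x$ is called \emph{hot} if $|\ell_x|\geq1$ or, in case W, if
$|\ell_b|\geq1$ for a bond $b$ containing $x$. We put
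$g_j:=(|\ell_j|-\frac12)_+$. We write $\partial G$ for the Euclidean
gradient of $G$.

\begin{lemma}\label{l.static}
If the constants $c$ and $\eps_*$ of the theorems are small enough,
then, everywhere and for all $v$,
\begin{gather}
c|v|_*^2\leq d^2G(v,v)\leq C|v|_*^2\ ,\label{conv}\\
|v|_*\leq C|v|_2\ ,\qquad\sum_j|\ell_j(v)|^2\leq CT|v|_*^2\ ,\qquad
\frac cT\leq\theta\leq1\ ,\label{elem}\\
|X_{R\circ\Pi}|_\infty\leq Cs^2\ ,\qquad\Ee_\mu g_j^2\leq Cs\ .\label{small}
\end{gather}
In case W, both the mean of $\mu$ and the minimum point $\zeta_*$ of $G$
satisfy $\phi=0$ and $|y|_\infty\leq C\eta$.
\end{lemma}

\proof \emph{Case W.} The Hessian $M$ of $Z\circ\Pi$ satisfies
$\nm M\leq C\eta$. Since $Z\circ\Pi$ is in normal form, $M$ annihilates
the constant shift of the angles. Thus for $v=(y,\phi)$ the quadratic
form $\langle v,Mv\rangle$ equals
\[
\sum_{x,x'}\Big(M^{yy}_{xx'}y_xy_{x'}
+2M^{y\phi}_{xx'}y_x(\phi_{x'}-\phi_x)
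-\tfrac12M^{\phi\phi}_{xx'}(\phi_{x'}-\phi_x)^2\Big)\ .
\]
Join each pair of sites by a shortest path. A given bond is used by at
most $Cl^{2d}$ pairs at distance $l$, so the Cauchy--Schwarz inequality
gives
\[
\sum_{x,x'}e^{-|x-x'|}(\phi_{x'}-\phi_x)^2\leq C|\nabla\phi|_2^2\ .
\]
Hence $|\langle v,Mv\rangle|\leq C\eta|v|_*^2$, which proves
\eqref{conv}. The bounds \eqref{elem} are immediate.

We turn to the mean. With DBC, $G$ is even in $\phi$, so
$\Ee_\mu\phi_x=0$. With PBC, a translation of $(y,\phi)$ amounts, modulo
$2\pi$, to a translation of $(y,\varphi)$ and a constant shift of the
angles. So $G$ is translation invariant, and
$0=\Ee_\mu\sum_x\partial_{\phi_x}G=\delta n\,\Ee_\mu\phi_x$. For both
boundary conditions, $0=\Ee_\mu\partial_{y_x}G=h''\Ee_\mu y_x+O(\eta)$.
The same arguments apply to the unique critical point $\zeta_*$.

Thus $|\Ee_\mu\ell_j|\leq1/4$. Also $|\ell_j(v)|\leq C|v|_*$, so Lemma
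\ref{A.1} gives $\Ee_\mu g_j^2\leq Ce^{-c_1/\theta}$ for some $c_1>0$.
Finally $|X_{R\circ\Pi}|_\infty\leq Ce^{-c_0/\theta}$, because
$\eta\leq\theta$. These bounds give \eqref{small} if
$T\leq e^{c/\theta}$ with $c$ small.

\emph{Case P.} We have $|v|_*^2\geq a\kappa^2|v|_2^2$. By \eqref{schur},
\begin{equation}\label{hessP}
|d^2(Z\circ\Pi)(v,v)|\leq C\rho^2|v|_2^2\leq C|\log\eps|^{-2}|v|_*^2\ ,
\end{equation}
which proves \eqref{conv}. From \eqref{RJ} we get
$a\kappa^2\eps\leq\vartheta\leq\eps$. Since $T\geq1/\eps$, \eqref{elem}
follows. Moreover
\[
|v_x|^2\leq\big((\Omega-\omega)^{-1}\big)_{xx}|v|_*^2
\leq\frac{2^d}n\sum_k\frac{|v|_*^2}{\omega_k-\omega}
\leq2^d\frac\eps\vartheta|v|_*^2\ .
\]
The mean of $\mu$ vanishes by rotation invariance, and
$\theta\eps/\vartheta=|\log\eps|^{-2}$. So Lemma \ref{A.1} gives
\begin{equation}\label{tailP}
\mu(|\zeta_x|>l)\leq4\exp\big(-c\,l^2|\log\eps|^2\big)\ .
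\end{equation}
Hence $\Ee_\mu g_x^2$ is smaller than any power of $\eps$. Finally
$\rho^{c_0/a}\leq\eps^{c_0/(3a)}\leq s^2$, provided the constant $c$ of
Theorem \ref{t.packet} is at most $c_0/(24d+72)$. \qed

\smallskip
We add a constant to $F$ and $G$ so that $\min G=0$. Then \eqref{conv}
and \eqref{elem} give
\begin{equation}\label{G}
c|\zeta-\zeta_*|_*^2\leq G\leq C|\zeta-\zeta_*|_*^2\ ,\qquad
|\partial G|_2^2\leq CG\ .
\end{equation}
In case W it follows that $|\nabla\phi|_2^2+\delta|\phi|_2^2\leq CG$. By
convexity and an integration by parts,
\begin{equation}\label{virial}
\Ee_\mu G\leq\Ee_\mu\langle\partial G,\zeta-\zeta_*\rangle=2n\theta\ .
\end{equation}

\subsection{Hot sites stay rare.}

Let $\nu$ be the measure $\mu$ conditioned on an event of probability at
least $e^{-\delta n}$. Its relative entropy satisfies
$\Ent(\nu|\mu)\leq\delta n$. From now on $\zeta(0)$ has law $\nu$, the
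symbol $\Ee$ refers to this law, and suprema in $t$ are over $|t|\leq T$.

The field $X_{\widetilde K}$ is globally Lipschitz. Let $\zeta(t)$ be its
orbit. We pass to a rotating frame by setting
$u(t)=\Psi^{-\omega t}\zeta(t)$. Then $u$ follows the time dependent
Hamiltonian $\eta F+R\circ\Pi\circ\Psi^{\omega t}$, so that
\begin{equation}\label{udot}
\dot u=\eta X_F(u)+Y(t,u)\ ,\qquad|Y|_\infty\leq Cs^2\ .
\end{equation}
Let $\nu_t$ be the law of $u(t)$.

\begin{lemma}\label{l.ent}
We have $\Ee\sup_tG(u(t))\leq C\theta n$. For $|t|\leq T$ we have
$\Ent(\nu_t|\mu)\leq Csn$, and $u(t)$ can be coupled with some $v\sim\mu$
in such a way that $\Ee|u(t)-v|_*^2\leq Csn$.
\end{lemma}

\proof By Lemma \ref{A.1}, $u(0)$ can be coupled with $v\sim\mu$ so that
\begin{equation}\label{coup0}
\Ee|u(0)-v|_*^2\leq C\theta\delta n\ .
\end{equation}
With \eqref{G} and \eqref{virial} this gives $\Ee G(u(0))\leq C\theta n$.

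In case P we have $\{G,F\}=0$. In case W,
\[
|\{G,F\}|=\delta|\langle\phi,\partial_yG\rangle|\leq C\sqrt\delta\,G=Cs^2G\ .
\]
By \eqref{udot} and \eqref{G}, in both cases
$|\frac d{dt}G(u)|\leq Cs^2(G+n)$. Therefore
\[
\sup_t|G(u(t))-G(u(0))|\leq Cs^2T\big(G(u(0))+n\big)\ .
\]
Since $s^2T\leq C\theta$, this proves the first claim. The flow
preserves Lebesgue measure, so
\[
\Ent(\nu_t|\mu)=\Ent(\nu|\mu)+\frac1\theta\Ee\big[G(u(t))-G(u(0))\big]
\leq\delta n+Cs^2T^2n\leq Csn\ .
\]
The last claim follows from Lemma \ref{A.1}. \qed

\begin{lemma}\label{l.hot}
Let $\gamma:=\frac1n\sum_j\sup_tg_j(\zeta(t))^2$. Then
$\Ee\gamma\leq CT^2\sqrt s$. The set $\Bc$ of the sites which are hot for
$\zeta(t)$ at some time $|t|\leq T$ has at most $8\gamma n$ elements.
\end{lemma}

\proof Write $g_j(t)=g_j(\zeta(t))=g_j(u(t))$. We have
$g_j(u)\leq g_j(v)+|\ell_j(u-v)|$. The coupling of Lemma \ref{l.ent},
together with \eqref{elem} and \eqref{small}, gives
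\[
\Ee\sum_jg_j(t)^2\leq CTsn\ .
\]
By \eqref{elem}, \eqref{udot} and \eqref{G},
$\sum_j\dot g_j^2\leq CT|\dot u|_2^2\leq CT(G+n)$, which has expectation
at most $CTn$. Now
\[
\sup_tg_j(t)^2\leq g_j(0)^2+2\int_{-T}^Tg_j|\dot g_j|\,dt\ ,
\]
and the Cauchy--Schwarz inequality proves the first claim. For the
second, $|\ell_j|\geq1$ implies $g_j^2\geq1/4$, and each $j$ involves at
most two sites. \qed

\subsection{Comparison with the true dynamics.}

Put $z^a(t):=\Sc(\Pi\zeta(t))$, and let $z(t)$ be the solution of
\eqref{Ham} with $z(0)=z^a(0)$. The measure $\Pp$ conditioned on any
admissible event is the law of $z(0)$ for some $\nu$ as above.

\begin{lemma}\label{l.shadow}
We have $\Ee\sup_t\norma{z(t)-z^a(t)}^2\leq CT^{-2}$.
\end{lemma}

\proof By \eqref{S}, $|z^a|_\infty\leq C$ and
\[
f:=\dot z^a-X_H(z^a)=d\Sc(\Pi\zeta)\,r\ ,\qquad
r:=d\Pi(\zeta)X_{\widetilde K}(\zeta)-X_K(\Pi\zeta)\ .
\]
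Let $m\geq0$ be a 1-Lipschitz function on $\Lambda$ which vanishes on
$\Bc$. We claim that
\begin{equation}\label{res}
\sum_xe^{m(x)}|r_x|^2\leq C\gamma n\ .
\end{equation}

If $x$ is not hot, the $x$ component of $\Pi$ is the identity near
$\zeta_x$. In case W the functions $w_b$ are also unmodified on the bonds
containing $x$, so $r_x=0$. At a hot site
$|r_x|\leq C(1+g_x+\sum_{b\ni x}g_b)$. This gives \eqref{res}.

In case P we have $\widetilde K=H_0+(Z+R)\circ\Pi$. Hence
\[
r=d\Pi(\zeta)X_{H_0}(\zeta-\Pi\zeta)+r'\ ,
\]
where $|r'|_\infty\leq C$ and $r'$ vanishes outside $\Bc$. The vector
$\zeta-\Pi\zeta$ also vanishes outside $\Bc$, and its components are
bounded by $g_x$. Applying \eqref{schur} to the linear map $X_{H_0}$ we
get \eqref{res}.

By \eqref{S} and \eqref{schur}, $f$ satisfies \eqref{res} too. Lemma
\ref{A.2} then gives $\sup_t\norma{z-z^a}^2\leq C(T^d\sqrt\gamma+e^{-T})$.
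By Lemma \ref{l.hot}, the expectation of the right hand side is at most
$C(T^{d+1}s^{1/4}+e^{-T})\leq CT^{-2}$. \qed

\section{Proof of Theorems \ref{t.wave} and \ref{t.packet}}\label{S.5}

\subsection{Waves.}

\emph{Item 1).} On the range of $\Sc\circ\Pi$ all the actions are within
$C\eta$ of $I_*$. This gives the bound on $H$.

The quadratic form $|\cdot|_*^2$ has bounded eigenvalues, and one of them
equals $\delta$. By \eqref{G}, $\mathcal Z\geq(c\theta)^n\delta^{-1/2}$.
Choose a spanning tree of $\Lambda$ with root $o$. The density of $\mu$
is then at most
\[
\Big(\frac C\theta\Big)^n\sqrt\delta\,e^{-c\delta\phi_o^2}
\prod_xe^{-cy_x^2}\prod_{b\in{\rm tree}}e^{-c(\nabla_b\phi)^2}\ .
\]
Reducing the angles modulo $2\pi$ means summing over the translates, by
multiples of $2\pi$, of $\phi_o$ and of the tree gradients. The root gives
a factor at most $C/\sqrt\delta$, and each bond a factor at most $C$. The
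map $\Pi$ contributes the factors $1/\varpi'(y_x)$, and
$e^{-cy^2}/\varpi'(y)\leq C$. Finally $\Sc$ is injective modulo $2\pi$ and
multiplies volumes by $\eta^n$. This proves the bound on the density.

\smallskip\noindent\emph{Item 2).} Write $u(t)=(y(t),\phi(t))$, so that
$\phi(t)$ is the phase in the rotating frame. By Theorem \ref{t.nf},
\begin{equation}\label{za}
\big|z^a_x(t)-\Gamma(\xi\cdot x+\omega t+\phi_x(t))\big|\leq C\eta\ .
\end{equation}
So the left hand side of \eqref{local} is at most
\[
C\sup_t\Big(\norma{z-z^a}^2+\eta^2+\frac1n|\nabla\phi|_2^2\Big)\ .
\]
By Lemmas \ref{l.ent} and \ref{l.shadow}, its expectation is at most
$C\theta$.

\smallskip\noindent\emph{Item 3).} Put
$A(u)=\frac1n\sum_x(1-\cos\phi_x)$. We have
$|\Gamma(\varphi+\psi)-\Gamma(\varphi)|^2\leq C(1-\cos\psi)$. In view of
\eqref{za} and Lemma \ref{l.shadow}, it is enough to bound
$\Ee\sup_tA(u(t))$ by the right hand side of \eqref{global}.

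We begin with $t=0$. Since $\Ee_\mu\phi_x=0$, Lemma \ref{A.1} and
\eqref{coup0} give
\[
\Ee A(u(0))\leq C\theta+\Ee_\mu\norma\phi^2
\leq C\theta+\frac{C\theta}n\,{\rm tr}\,(\nabla^*\nabla+\delta)^{-1}\ .
\]
The operator $\nabla^*\nabla$ is minus the periodic or the Neumann
Laplacian. Its eigenvalues can be labelled by distinct $l\in\Z^d$ with
$|l|_\infty\leq N$, so that they are at least $c|l|^2/N^2$. The zero mode
contributes $1/(n\delta)\leq1$ to the normalized trace. The other modes
contribute at most $C$ if $d\geq3$, and at most $C\log(1/\delta)$ if
$d=2$. This is the required bound.

It remains to show that $A$ hardly moves. By \eqref{udot},
\[
\frac d{dt}A(u)=\eta B(u)+O(s^2)\ ,\qquad
B:=\frac1n\sum_x\sin\phi_x\,\partial_{y_x}G\ .
\]
For $\lambda\in\R$, the shear $y_x\mapsto y_x-\lambda\theta\sin\phi_x$
preserves Lebesgue measure. By \eqref{conv}, it changes $G$ into a
function which is at most $G-\lambda\theta nB+C\lambda^2\theta^2n$. Making
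this change of variables in $\mathcal Z$, we obtain
$\Ee_\mu e^{\lambda nB}\leq e^{C\lambda^2n}$. For $\lambda>0$, the entropy
inequality \eqref{entineq} and Lemma \ref{l.ent} then give
\[
\lambda n\,\Ee|B(u(t))|\leq Csn+\log2+C\lambda^2n\ .
\]
We choose $\lambda=\sqrt s$ and use $n\geq1/s$. This yields
$\Ee|B(u(t))|\leq C\sqrt s$, and therefore
\[
\Ee\sup_t|A(u(t))-A(u(0))|\leq CT\sqrt s\leq C\theta\ .
\]
Theorem \ref{t.wave} is proved. \qed

\subsection{Packets.}

\emph{Item 1).} Let $\mu_0$ be the Gaussian measure with density
proportional to $\exp(-|\zeta|_*^2/(2\theta))$. Its image under
$\rho\mathcal L$ is $\Gg$. We apply Lemma \ref{A.1} to $\mu_0$, with the
norm $|\cdot|_2$ and $\lambda=a\kappa^2/\theta$. By \eqref{hessP} we have
$|\partial(Z\circ\Pi)|_2\leq C\rho^2|\zeta|_2$, and by \eqref{tailP} we
have $\rho^2\,\Ee_\mu\norma\zeta^2\leq C\eps$. Hence
\[
\rho^2{\bf d}(\mu,\mu_0)^2\leq
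\frac{\rho^2}{(a\kappa^2)^2}\,\Ee_\mu\norma{\partial(Z\circ\Pi)}^2
\leq C\frac{\rho^4}{\kappa^4}\eps\leq\frac{C\eps}{|\log\eps|^4}\ .
\]
Moreover, by Theorem \ref{t.nf} and \eqref{small},
\[
\Ee_\mu\norma{\Sc(\Pi\zeta)-\rho\mathcal L\zeta}^2\leq C\rho^2(\rho^2+s)
\leq\frac{C\eps}{|\log\eps|^4}\ .
\]
This proves the bound on ${\bf d}(\Pp,\Gg)$.

Next, $S(\mu)=\Ee_\mu G/\theta+\log\mathcal Z$, and $\zeta_*=0$. By
\eqref{hessP}, both $2G$ and $\langle\partial G,\zeta\rangle$ equal
$|\zeta|_*^2$ up to a factor $1+O(|\log\eps|^{-2})$. Using the identity in
\eqref{virial}, we get $|S(\mu)-S(\mu_0)|\leq Cn|\log\eps|^{-2}$. The map
$\Pi$ is injective and $|\log\det d\Pi|\leq C\sum_xg_x^2$, so it changes
the entropy by at most $Csn$. The injective maps $\Sc$ and
$\rho\mathcal L$ have the same constant Jacobian. The entropy bound
follows.

\smallskip\noindent\emph{Item 2).} Take the coupling of Lemma
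\ref{l.ent}. Since $\mu$ is invariant under $\Psi^t$, the point
$z'=\Sc(\Pi\Psi^{\omega t}v)$ has law $\Pp$. By \eqref{S} and
\eqref{schur}, the map $\Sc\circ\Pi$ is Lipschitz in $\ell^2$. So
\eqref{elem} gives
\[
\Ee\norma{z^a(t)-z'}^2\leq C\,\Ee\norma{u(t)-v}^2\leq CTs\leq CT^{-2}\ .
\]
Together with Lemma \ref{l.shadow}, this proves Theorem \ref{t.packet}.
\qed

\appendix
\section{Appendix: two technical lemmas.}

For probability measures $\nu=f\mu$ we write
$\Ent(\nu|\mu)=\int\log f\,d\nu$. Jensen's inequality gives
\begin{equation}\label{entineq}
\Ee_\nu Y\leq\Ent(\nu|\mu)+\log\Ee_\mu e^Y\ .
\end{equation}
The first lemma collects known facts: the Brascamp--Lieb inequality
\cite{BL}, the Bakry--\'Emery logarithmic Sobolev inequality and the
resulting concentration \cite{BGL}, and Talagrand's inequality in the form
of \cite{OV}.

\begin{lemma}\label{A.1}
Let $|\cdot|_*$ be a Euclidean norm on a finite dimensional space. Let
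$\mu$ be a probability measure with smooth density $e^{-U}$, where
$d^2U(v,v)\geq\lambda|v|_*^2$ and $\lambda>0$.
\begin{itemize}
\item[1)] If $\ell$ is a linear functional with $|\ell(v)|\leq|v|_*$,
then its variance is at most $1/\lambda$, and
$\mu(|\ell-\Ee_\mu\ell|>l)\leq2e^{-\lambda l^2/2}$.
\item[2)] If $\nu=f\mu$ is a probability measure with finite second
moment, there is a coupling of $u\sim\nu$ and $v\sim\mu$ with
$\Ee|u-v|_*^2\leq\frac2\lambda\Ent(\nu|\mu)$. If $f$ is smooth and
positive, then $\Ent(\nu|\mu)\leq\frac1{2\lambda}\Ee_\nu|d\log f|^2$,
where the norm is the dual of $|\cdot|_*$.
\end{itemize}
\end{lemma}

The second lemma says that an approximate solution, whose error is
concentrated near a sparse set of sites, is close to a true solution.
The loss in time is only polynomial.

\begin{lemma}\label{A.2}
Let $a\leq1$ and $T\geq1$. Let $z^a(t)$, $|t|\leq T$, be a $C^1$ curve
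with $|z^a|_\infty\leq C_0$, and put $f=\dot z^a-X_H(z^a)$. Let
$\Bc\subset\Lambda$ have at most $\gamma n$ elements. Assume that
\[
\sum_xe^{m(x)}|f_x(t)|^2\leq\gamma n\ ,\qquad|t|\leq T\ ,
\]
for every 1-Lipschitz function $m\geq0$ vanishing on $\Bc$. Then the
solution with $z(0)=z^a(0)$ satisfies
\[
\sup_{|t|\leq T}\norma{z(t)-z^a(t)}^2\leq C\big(T^d\sqrt\gamma+e^{-T}\big)\ ,
\]
where $C$ depends only on $d$, $V$ and $C_0$.
\end{lemma}

\proof Write $z-z^a=(v,u)$ and $f=(f^p,f^q)$, and put
\[
J_x=\Big(v_x^2+u_x^2+\frac\beta2u_x^4\Big)^{1/2}\ .
\]
Since $\beta>0$, conservation of energy gives $\sum_xJ_x^2\leq Cn$ at all
times. We may therefore assume $\gamma\leq1$.

The equations for the difference are
\[
\dot u_x=v_x-f^q_x\ ,\qquad
\dot v_x=-\beta u_x^3+O(|u_x|+u_x^2)+a(\Delta u)_x-f^p_x\ .
\]
In the derivative of $J_x^2$ the terms $\beta u_x^3v_x$ cancel. We have
$|u_x|+u_x^2\leq CJ_x$ and $|u_x|^3\leq CJ_x^{3/2}$. So, for almost every
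$t$,
\[
|\dot J_x|\leq C\sum_{|x'-x|\leq1}J_{x'}+C|f_x|\big(1+J_x^{1/2}\big)
\leq C\sum_{|x'-x|\leq1}J_{x'}+C\big(|f_x|+|f_x|^2\big)\ .
\]
Take $m(x)=\min\{\dist(x,\Bc),L\}$ and $W=\sum_xe^{m(x)/2}J_x$. Then
$W(0)=0$ and $|\dot W|\leq C_1(W+n)$, with $C_1$ independent of $L$. Hence
$W\leq ne^{C_1T}$.

Choose $L=2(C_1+1)T$. The sites with $m(x)=L$ contribute at most
$ne^{-T}$ to $\sum_xJ_x$. There are at most $CT^d\gamma n$ other sites,
and on these we use the Cauchy--Schwarz inequality. We find
\begin{equation}\label{l1}
\sum_xJ_x\leq Cn\big(T^{d/2}\sqrt\gamma+e^{-T}\big)\ .
\end{equation}

To pass to the mean square we use the energy again. Since $H(z)$ is
constant and $|\frac d{dt}H(z^a)|=|dH(z^a)f|\leq Cn\sqrt\gamma$, we have
\[
|H(z)-H(z^a)|\leq CTn\sqrt\gamma\ .
\]
On the other hand, the coupling energy is convex, and
$V(q+u)-V(q)\geq\frac12u^2-C|u|$ for $|q|\leq C_0$ and all $u$. Therefore
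\[
H(z)-H(z^a)\geq\frac12|z-z^a|_2^2-C\sum_xJ_x\ .
\]
Combining the last two inequalities with \eqref{l1} proves the lemma. \qed

\end{document}
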